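\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\dv}{div}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of asymptotic stability for ZK solitons]{A short proof, without numerics, of the asymptotic stability of two-dimensional Zakharov-Kuznetsov solitons}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
C\^ote, Mu\~noz, Pilod and Simpson showed that the solitons of the two-dimensional Zakharov-Kuznetsov equation are asymptotically stable in the energy space. Their argument constructs a limiting solution and identifies it by a Liouville theorem, which depends on a sign checked by computer. We prove the full statement without any of these three ingredients. A single quadratic functional shows that the local $H^1$ norm of the perturbation is square integrable in time. One weighted energy inequality then gives convergence in $H^1(x_1>\beta t)$. The coercivity of the virial form is proved by hand, from an algebraic identity for the ground state and the Cauchy-Schwarz inequality.
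\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This paper deals with the Zakharov-Kuznetsov (ZK) equation in the plane,
\begin{equation}\label{ZK}
\partial_tu+\partial_1\big(\Delta u+u^2\big)=0,\qquad x=(x_1,x_2)\in\R^2,\quad t\in\R,
\end{equation}
where $u=u(x,t)$ is real and $\partial_j=\partial_{x_j}$. This analogue of the Korteweg-de Vries (KdV) equation goes back to \cite{ZK}, where it models ion-acoustic waves in a magnetized plasma.

By a theorem of Faminskii \cite{Fa}, \eqref{ZK} is globally well-posed in $H^k(\R^2)$ for each integer $k\ge1$. In particular, $H^k$ regularity persists, and the data-to-solution map is continuous from $H^1$ to $C([-T,T]:H^1)$ for all $T$. As in \cite{CMPS}, the solutions we consider are those given by this flow.\footnote{This is no restriction. A distributional solution in $C(\R:H^1)$ has $\partial_1(u^2)\in C(\R:H^{-1/8})$. So it belongs, locally in time, to the Bourgain space $X^{-1/8,1}$, in which uniqueness holds by Kinoshita's local theory in $H^s$, $s>-1/4$ \cite{Ki}.}

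We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and the scalar product of $L^2(\R^2)$. The latter also denotes the duality between $H^{-1}$ and $H^1$.

\subsection{The ground state and the linearized operator}

The solitons of \eqref{ZK} are the solutions $Q_c(x_1-ct,x_2)$, where $c>0$, $Q_c(x)=cQ(\sqrt c\,x)$ and
\begin{equation}\label{E}
-\Delta Q+Q-Q^2=0 .
\end{equation}
Let
\[
\cL_c=-\Delta+c-2Q_c,\qquad \cL=\cL_1,\qquad \Lambda Q_c=\partial_cQ_c,\qquad \Lambda Q=Q+\tfrac12x\cdot\nabla Q .
\]
Besides the Cauchy theory, the only result we import is the following classical one; see \cite{BL,GNN,Kw,We}.

\begin{theorem*}
\emph{(i)} Equation \eqref{E} has exactly one positive radial solution $Q\in H^1(\R^2)$. It is smooth and radially decreasing, and $|\partial^\alpha Q(x)|\lesssim_\alpha e^{-|x|}$ for all $\alpha$.

\emph{(ii)} The operator $\cL$ is self-adjoint on $L^2$, with domain $H^2$ and essential spectrum $[1,\infty)$. It has exactly one negative eigenvalue, which is simple, and its kernel is spanned by $\partial_1Q$ and $\partial_2Q$.
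\end{theorem*}

From \eqref{E} and scaling we have
\begin{equation}\label{LQ}
\cL Q=-Q^2,\qquad \cL\Lambda Q=-Q,
\end{equation}
and from (i),
\begin{equation}\label{decay}
|\partial^\alpha Q_c(x)|+|\partial^\alpha\Lambda Q_c(x)|\lesssim_\alpha e^{-3|x|/4}\qquad\text{if } |c-1|\le\tfrac14 .
\end{equation}

\subsection{The results}

De Bouard \cite{deBo} proved that the solitons are orbitally stable in $H^1$. Our purpose is to give a short proof of the following theorem of C\^ote, Mu\~noz, Pilod and Simpson.

\begin{theorem}[Asymptotic stability]\label{main}
Let $c_0>0$, $\beta>0$ and $\theta\in(-\frac\pi3,\frac\pi3)$. There is $\epsilon_0>0$ with the following property. Let $0<\epsilon\le\epsilon_0$ and let $u\in C(\R:H^1(\R^2))$ be a solution of \eqref{ZK} such that
\begin{equation}\label{tube}
\inf_{\tau\in\R^2}\|u(\cdot,t)-Q_{c_0}(\cdot-\tau)\|_{H^1}\le\epsilon\qquad\text{for all }t\in\R .
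\end{equation}
Then there are $c_+>0$ and $\rho\in C^1(\R:\R^2)$ such that, as $t\to+\infty$,
\begin{equation}\label{conclusion}
\|u(\cdot,t)-Q_{c_+}(\cdot-\rho(t))\|_{H^1(x_1+x_2\tan\theta>\beta t)}\to0,\qquad \rho'(t)\to(c_+,0).
\end{equation}
Moreover $|c_+-c_0|\le K_0\epsilon$, where $K_0$ depends only on $c_0$.
\end{theorem}

The case $\theta=0$ is \cite[Theorem 1.1]{CMPS}, and the other angles are the extension given in \cite[Remark 1.1]{CMPS}.

\begin{remark}\label{scaling}
Replacing $u$ by $c_0^{-1}u(c_0^{-1/2}x,c_0^{-3/2}t)$ and $\beta$ by $\beta/c_0$, we may take $c_0=1$. We do so from now on.
\end{remark}

We derive Theorem \ref{main} from a space-time bound on the remainder
\[
\eta(x,t)=u(x+\rho(t),t)-Q_{c(t)}(x),
\]
where $c$ and $\rho$ are the usual modulation parameters, recalled in Lemma \ref{modulation}.

\begin{theorem}[Nonlinear virial estimate]\label{nonlinear}
There are absolute constants $A\ge8$ and $\epsilon_1>0$ such that every solution satisfying \eqref{tube} with $c_0=1$ and $\epsilon\le\epsilon_1$ obeys
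\begin{equation}\label{ILD}
\int_\R\big\|\sech(x_1/A)\,\eta(t)\big\|_{H^1}^2\,dt\lesssim\epsilon^2 .
\end{equation}
\end{theorem}

This bound rests in turn on a property of the linear equation $\partial_tz=\partial_1\cL z$. Put
\[
\|z\|_{\loc}=\|e^{-|x|/8}z\| .
\]

\begin{theorem}[Linear virial estimate]\label{linear}
For every $\delta>0$ there are a constant $C_\delta$ and a symmetric operator $\cK$ on $L^2$, bounded on $L^2$ and on $H^1$, such that $\cK\partial_1Q=\cK\partial_2Q=0$ and, for all $z\in H^3(\R^2)$,
\begin{equation}\label{linear.1}
2(\cK z,\partial_1\cL z)\le-\|z\|_{\loc}^2+\delta\|z\|_{H^1}^2+C_\delta\sum_{|\alpha|\le1}(z,\partial^\alpha Q)^2 .
\end{equation}
\end{theorem}

\medskip
\noindent{\bf The method and its relation to earlier work.}
The proof in \cite{CMPS} follows the compactness and rigidity scheme of Martel and Merle \cite{MM1,MM3}. It builds a limiting solution and proves that this solution decays exponentially. It then obtains smoothness from monotonicity formulas at every order of differentiation, and concludes by a Liouville theorem. That theorem uses Martel's dual variable $\cL\eta$ \cite{Ma} and the inequality $(\cL^{-1}\Lambda Q,\Lambda Q)<0$, which is verified numerically. The same scheme was used in dimension three by Farah, Holmer, Roudenko and Yang \cite{FHRY}, and for sums of solitons by Pilod and Valet \cite{PV}. Recently Holmer and Roudenko \cite{HR} treated the two-dimensional spectral problem for a range of powers, with other orthogonality conditions. By separating angular modes, they reduce it to a few signs and eigenvalues, which are again computed numerically. We know of no earlier proof of Theorem \ref{main} that avoids either the limiting solution or the numerics.

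The main new ingredient here is Lemma \ref{coercivity}. The virial form of the dual problem is the sum of $(\cL v,v)$ and a nonnegative form $P(v)$. In \cite{CMPS,HR} only the sign of $P$ is used. We keep $P$, and we split $Q^2-\Lambda Q$ into three explicit pieces, see \eqref{key}. Two of them are controlled by $P$, and the third by $\cL$ on the second angular mode. Coercivity then follows from Cauchy-Schwarz and Pohozaev identities. The sign of $(\cL^{-1}\Lambda Q,\Lambda Q)$ is neither used nor proved. This computation is specific to the quadratic equation in the plane.

The dynamical argument combines several known ideas. Martel and Merle \cite{MM2} deduced asymptotic stability for generalized KdV equations directly from a bound like \eqref{ILD}. Coupling two virial estimates at different scales, the second for a regularized transformed variable, is the method of Kowalczyk, Martel and Mu\~noz \cite{KMM}; see \cite{AM} for a recent application to KdV-type kinks. The regularized dual variable was used by Kenig and Martel \cite{KeMa} and, for ZK equations, in \cite{FHRY} and by Chen, Lan and Yuan \cite{CLY}. The last paper couples it with an energy estimate for the cubic equation. Like Cuccagna and Maeda \cite{CM}, we cut off the perturbation first and regard the commutator and the nonlinearity as a source term. The dual variable then appears only in a linear, time-independent statement.

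Finally, the weighted mass and energy of Section \ref{sec:AS} are of the type used in \cite{MM2,CMPS}, and the oblique weights come from \cite{CMPS}. We apply them to the remainder instead of $u$. Thanks to \eqref{ILD}, the soliton may then cross the transition region of the weight, so that one inequality covers the whole half-plane.

\medskip

Theorems \ref{linear}, \ref{nonlinear} and \ref{main} are proved in Sections \ref{sec:linear}, \ref{sec:nonlinear} and \ref{sec:AS} respectively. Appendix \ref{app} contains the elementary bounds on integrals of $Q$ used in Section \ref{sec:linear}.

\section{Linear virial estimate}\label{sec:linear}

\subsection{Weights}

For $A\ge8$ let $\zeta_A=\sech(x_1/A)$ and $\varphi_A=A\tanh(x_1/A)$. Then
\begin{equation}\label{weights}
\begin{gathered}
\varphi_A'=\zeta_A^2,\qquad |\zeta_A'|\le A^{-1}\zeta_A,\qquad |\varphi_A'''|\le4A^{-2}\zeta_A^2,\qquad |x_1|\zeta_A^2\le|\varphi_A|\le|x_1|,\\
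e^{-|x|/8}\le\zeta_A\le1,\qquad |\zeta_A^{\pm1}-1|\le8A^{-1}e^{|x|/8}.
\end{gathered}
\end{equation}
Let $a\in\R$, and let $g:\R\to\R$ be smooth and bounded together with its derivatives. Integration by parts gives Kato's identity \cite{Ka} in the following form: for $f\in H^3$,
\begin{equation}\label{Kato}
2\int g\,f\,\partial_1\Delta f=\int g'\,q_a(\nabla f)-(1+a^2)\int g'''f^2,
\end{equation}
where $g,g',g'''$ are evaluated at $x_1+ax_2$ and $q_a(\xi)=3\xi_1^2+2a\xi_1\xi_2+\xi_2^2$. With $a=0$ and $g=\varphi_A$, we obtain from \eqref{weights}
\begin{equation}\label{Kato2}
2\int\varphi_Af\,\partial_1(\Delta f-f)\ge(1-CA^{-1})\|\zeta_Af\|_{H^1}^2+2\|\partial_1(\zeta_Af)\|^2,
\end{equation}
where $C$ is an absolute constant.

\subsection{Proof of Theorem \ref{linear}}

For $w\in H^1$ define
\[
H(w)=(\cL w,w)+P(w),\qquad P(w)=2\|\partial_1w\|^2+2\int|x_1\partial_1Q|\,w^2 .
\]
Note that $x_1\partial_1Q\le0$. We postpone the proof of the next lemma to \S\ref{sub:coer}.

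\begin{lemma}\label{coercivity}
There is $\lambda>0$ such that $H(w)\ge\lambda\|w\|_{H^1}^2-\lambda^{-1}(w,\Lambda Q)^2$ for all $w\in H^1$.
\end{lemma}

\noindent\underline{Step 1}: \emph{the dual variable.} For $B\ge8$, set
\[
S=(1-B^{-2}\Delta)^{-1},\qquad \cK_0=\cL S\,\varphi_B\,S\cL .
\]
The operators $S\cL$ and $\cL S$ are bounded on every $H^s$ and adjoint to each other. Hence $\cK_0$ is symmetric and bounded on $L^2$ and $H^1$, and it vanishes on $\ker\cL$. For $z\in H^3$ let $v=S\cL z\in H^3$ and $w=\zeta_Bv$. We claim that, for $B$ large,
\begin{equation}\label{step1}
2(\cK_0z,\partial_1\cL z)\le-\tfrac\lambda2\|w\|_{H^1}^2+2\lambda^{-1}(z,Q)^2 .
\end{equation}
In this step, constants do not depend on $B$.

Since $\cL z=S^{-1}v$, commuting $Q$ with $S^{-1}$ gives
\begin{gather*}
(\cK_0z,\partial_1\cL z)=(\varphi_Bv,S\cL S^{-1}\partial_1v)=(\varphi_Bv,\cL\partial_1v)+(\varphi_Bv,E),\\
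E=2B^{-2}S\big(\Delta Q\,\partial_1v-2\dv(\nabla Q\,\partial_1v)\big).
\end{gather*}
By \eqref{weights}, $-\varphi_B\partial_1Q\ge|x_1\partial_1Q|\zeta_B^2$. Together with \eqref{Kato2}, this yields
\begin{equation}\label{step1.a}
\begin{split}
-2(\varphi_Bv,\cL\partial_1v)&=2\int\varphi_Bv\,\partial_1(\Delta v-v)-2\int Qw^2-2\int\varphi_B\partial_1Q\,v^2\\
&\ge H(w)-CB^{-1}\|w\|_{H^1}^2 .
\end{split}
\end{equation}

The operator $S$ is the convolution with $B^2\Gamma(Bx)$, where the kernel $\Gamma$ of $(1-\Delta)^{-1}$ satisfies $e^{|x|/2}(|\Gamma|+|\nabla\Gamma|)\in L^1$. By Young's inequality, $S$ and $B^{-1}\nabla S$ are bounded for the norm $\|e^{|x|/2}\cdot\|$, uniformly in $B$. Therefore, using the decay of $Q$ and \eqref{weights},
\begin{equation}\label{step1.b}
|(\varphi_Bv,E)|\lesssim B^{-1}\|e^{-|x|/2}x_1v\|\,\|e^{-|x|/2}\partial_1v\|\lesssim B^{-1}\|w\|_{H^1}^2 .
\end{equation}

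Lastly, $(w,\zeta_B^{-1}S^{-1}\Lambda Q)=(\cL z,\Lambda Q)=-(z,Q)$ by \eqref{LQ}, while $\|\Lambda Q-\zeta_B^{-1}S^{-1}\Lambda Q\|\lesssim B^{-1}$ by \eqref{decay} and \eqref{weights}. Thus
\begin{equation}\label{step1.c}
|(w,\Lambda Q)|\le|(z,Q)|+CB^{-1}\|w\| .
\end{equation}
Lemma \ref{coercivity} and \eqref{step1.a}--\eqref{step1.c} give \eqref{step1} for $B$ large. We fix such a $B$.

\medskip
\noindent\underline{Step 2}: \emph{back to $z$.} For each $\delta>0$ there is $N>0$ such that
\begin{equation}\label{step2}
\|z\|_{\loc}^2\le\delta\|z\|_{H^1}^2+N\big(\|\zeta_BS\cL z\|^2+|(z,\nabla Q)|^2\big)\qquad\text{for all }z\in H^1 .
\end{equation}
Otherwise there would be a sequence $z_n$, bounded in $H^1$, with $\|z_n\|_{\loc}=1$, $\zeta_BS\cL z_n\to0$ in $L^2$ and $(z_n,\nabla Q)\to0$. Let $z$ be a weak limit point in $H^1$. Then $\cL z=0$ and $z\perp\ker\cL$, so $z=0$. But Rellich's theorem gives $\|z\|_{\loc}=1$, a contradiction.

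By \eqref{step1} and \eqref{step2}, the operator $\cK=2N\lambda^{-1}\cK_0$ satisfies \eqref{linear.1}. \qed

\subsection{Coercivity of the form $H$}\label{sub:coer}

Let $(r,\omega)$ be polar coordinates, and set
\[
M=\int Q^2,\qquad Z=x_1\partial_1Q-x_2\partial_2Q=rQ'(r)\cos2\omega .
\]
Since $\cL\partial_jQ=0$, we have $\cL Z=-2(\partial_1^2Q-\partial_2^2Q)$. Therefore the equation $Q^2=Q-\Delta Q$ can be written as
\begin{equation}\label{key}
Q^2=\Lambda Q+|x_1\partial_1Q|-2\partial_1^2Q+\tfrac12(Z-\cL Z).
\end{equation}
We will use the following facts, which are proved in Appendix \ref{app}:
\begin{gather}
\int Q^3=\tfrac32M,\qquad \|\partial_1Q\|^2=\tfrac14M,\qquad \int|x_1\partial_1Q|=M,\qquad (\cL Z,Z)=M,\label{exact}\\
\|Z\|^2\ge\tfrac23M,\qquad \|rZ\|^2\le\tfrac{58}9M .\label{moments}
\end{gather}

\begin{proof}[Proof of Lemma \ref{coercivity}]
\underline{Step 1}: \emph{lower bounds for $\cL$.} We have
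\begin{equation}\label{L1}
(\cL g,g)\ge-\frac2{3M}(g,Q^2)^2\qquad\text{for all }g\in H^1 .
\end{equation}
Indeed, write $g=sQ+g_0$ with $s=\frac{2}{3M}(g,Q^2)$, so that $(\cL Q,g_0)=-(Q^2,g_0)=0$. As $(\cL Q,Q)=-\frac32M<0$ and $\cL$ has only one negative direction, $(\cL g_0,g_0)\ge0$. This proves \eqref{L1}.

Let $\Pi$ be the orthogonal projection onto the functions of the form $b(r)\cos2\omega$. It is bounded on $H^1$ and commutes with $\cL$. If $f=b(r)\cos2\omega\in H^1$, then $g=b(r)\cos\omega$ is in $H^1$ and orthogonal to $Q^2$. Hence \eqref{L1} gives
\begin{equation}\label{L2}
(\cL f,f)=(\cL g,g)+3\|f/r\|^2\ge3\|f/r\|^2 .
\end{equation}
In particular, $(\cL\cdot,\cdot)$ is a scalar product on $\Pi H^1$.

Since $Z=\Pi Z$ is orthogonal to $\ker\cL$, there is $W\in\Pi H^2$ with $\cL W=Z$. From $(\cL W,W)\le\|rZ\|\,\|W/r\|$ and \eqref{L2} we get $(\cL W,W)\le\frac13\|rZ\|^2$. So $Y=W-Z\in\Pi H^2$ satisfies $\cL Y=Z-\cL Z$ and, by \eqref{exact} and \eqref{moments},
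\begin{equation}\label{Y}
(\cL Y,Y)=(\cL W,W)-2\|Z\|^2+(\cL Z,Z)\le\big(\tfrac{58}{27}-\tfrac43+1\big)M=\tfrac{49}{27}M .
\end{equation}

\medskip
\noindent\underline{Step 2}: \emph{positivity.} Let $v\in H^1$ satisfy $(v,\Lambda Q)=0$, and let $f=\Pi v$. By \eqref{key},
\[
(v,Q^2)=\int|x_1\partial_1Q|\,v+2(\partial_1v,\partial_1Q)+\tfrac12(\cL f,Y).
\]
The Cauchy-Schwarz inequality, \eqref{exact} and \eqref{Y} give
\begin{align*}
(v,Q^2)^2&\le\Big(\tfrac12\int|x_1\partial_1Q|+2\|\partial_1Q\|^2+\tfrac14(\cL Y,Y)\Big)\big(P(v)+(\cL f,f)\big)\\
&\le\tfrac{157}{108}M\,\big(P(v)+(\cL f,f)\big).
\end{align*}
Now apply \eqref{L1} to $g=v-f$. Since $(\cL f,g)=0$ and $(g,Q^2)=(v,Q^2)$,
\[
(\cL v,v)\ge(\cL f,f)-\tfrac{157}{162}\big(P(v)+(\cL f,f)\big)\ge-\tfrac{157}{162}P(v).
\]
In other words, $H(v)\ge\frac5{162}P(v)$.

\medskip
\noindent\underline{Step 3}: \emph{coercivity.} For the same $v$,
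\[
\int Qv^2=-\int x_1\partial_1(Qv^2)\le\int|x_1\partial_1Q|v^2+\frac12\int Qv^2+2\|x_1^2Q\|_{L^\infty}\|\partial_1v\|^2 .
\]
Thus $\int Qv^2\lesssim P(v)$, and Step 2 gives $\|v\|_{H^1}^2\le H(v)+2\int Qv^2\lesssim H(v)$. For a general $w\in H^1$, apply this to $v=w-\|\Lambda Q\|^{-2}(w,\Lambda Q)\Lambda Q$, and use Young's inequality and the boundedness of $H$ on $H^1$.
\end{proof}

\section{Nonlinear virial estimate}\label{sec:nonlinear}

\subsection{Modulation}

\begin{lemma}\label{modulation}
There are absolute constants $\epsilon_*,K_0>0$ with the following property. Let $u$ be a solution which satisfies \eqref{tube} on a time interval, with $c_0=1$ and $\epsilon\le\epsilon_*$. Then there are $C^1$ functions $c(t)$ and $\rho(t)$ on this interval, depending continuously on $u(t)\in H^1$, such that $\eta(x,t)=u(x+\rho(t),t)-Q_{c(t)}(x)$ and $\mu=\rho'-(c,0)$ satisfy
\begin{gather}
(\eta,\partial^\alpha Q_c)=0\ \text{ for }|\alpha|\le1,\qquad |c-1|+\|\eta\|_{H^1}\le K_0\epsilon,\label{mod.1}\\
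\partial_t\eta=\partial_1(\cL_c\eta-\eta^2)+\mu\cdot\nabla(Q_c+\eta)-c'\Lambda Q_c,\label{mod.2}\\
|\mu|^2+|c'|\lesssim\|e^{-|x|/4}\eta\|^2 .\label{mod.3}
\end{gather}
\end{lemma}

\begin{proof}
The argument is standard. At $u=Q$, $c=1$, $\rho=0$, the Jacobian matrix of $\big((\eta,Q_c),(\eta,\nabla Q_c)\big)$ with respect to $(c,\rho)$ is $\operatorname{diag}(-\frac M2,\frac M4,\frac M4)$. The implicit function theorem and translation invariance provide $(c,\rho)$, continuous in $u(t)$, with \eqref{mod.1}. The three scalar products are $C^1$ functions of $(t,c,\rho)$ because $u$ is $C^1$ in time with values in $H^{-2}$. Hence $c$ and $\rho$ are $C^1$, and \eqref{mod.2} follows from \eqref{ZK}.

We now differentiate the orthogonality conditions in time. Using $\cL_c\partial_1Q_c=0$ for the first one, we obtain, for $j=1,2$,
\begin{align*}
\big(\tfrac M2-(\eta,\Lambda Q_c)\big)c'&=(\eta^2,\partial_1Q_c),\\
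\|\partial_jQ_c\|^2\mu_j-(\eta,\mu\cdot\nabla\partial_jQ_c)&=(\eta,\cL_c\partial_1\partial_jQ_c)-(\eta^2,\partial_1\partial_jQ_c)-c'(\eta,\partial_j\Lambda Q_c).
\end{align*}
With \eqref{decay} and \eqref{mod.1}, these relations give \eqref{mod.3}.
\end{proof}

\begin{remark}\label{smooth}
We shall derive two inequalities, \eqref{integrated} and \eqref{mono}, by differentiating in time. Each concerns a compact interval $[t_1,t_2]$, uses \eqref{tube} only there, and involves only quantities which are continuous with respect to $u\in C([t_1,t_2]:H^1)$. By the Cauchy theory, $u$ is a limit in this space of $H^4$ solutions, which satisfy \eqref{tube} on $[t_1,t_2]$ with $2\epsilon$ in place of $\epsilon$. We may therefore assume that $u\in C([t_1,t_2]:H^4)$ in both computations.
\end{remark}

\subsection{Proof of Theorem \ref{nonlinear}}

Let $A\ge8$ and $z=\zeta_A\eta$. Until $A$ is fixed, all constants are independent of $A$ and $\epsilon$. By \eqref{mod.3} and \eqref{weights},
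\begin{equation}\label{mod.4}
|\mu|^2+|c'|\lesssim\|e^{-|x|/4}\eta\|^2\le\|z\|_{\loc}^2\lesssim\epsilon^2 .
\end{equation}

\medskip
\noindent\underline{Step 1}: \emph{a virial identity for $\eta$.} From \eqref{mod.2},
\begin{align*}
\frac d{dt}\int\varphi_A\eta^2={}&-2\int\varphi_A\eta\,\partial_1(\Delta\eta-\eta)-(c-1+\mu_1)\|z\|^2+\frac43\int\eta z^2\\
&+2\int(\zeta_A^2Q_c-\varphi_A\partial_1Q_c)\eta^2+2(\varphi_A\eta,\mu\cdot\nabla Q_c-c'\Lambda Q_c).
\end{align*}
We apply \eqref{Kato2} to the first term. The next two are $O(\epsilon)\|z\|_{H^1}^2$, since $H^1\subset L^4$. The second line is $O(\|z\|_{\loc}^2)$ by \eqref{decay}, \eqref{mod.4} and $|\varphi_A|\le|x_1|$. So there is an absolute constant $C_1>0$ such that, for all large $A$ and small $\epsilon$,
\begin{equation}\label{virial1}
\frac d{dt}\int\varphi_A\eta^2\le-\frac12\|z\|_{H^1}^2+C_1\|z\|_{\loc}^2 .
\end{equation}

\medskip
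\noindent\underline{Step 2}: \emph{$z$ almost solves the linear equation.} Let
\[
D=\zeta_A\partial_1\zeta_A^{-1}=\partial_1+A^{-1}\tanh(x_1/A).
\]
Multiplying \eqref{mod.2} by $\zeta_A$, we find
\begin{equation}\label{eqz}
\partial_tz=\partial_1\cL z+\mu\cdot\nabla Q+F,
\end{equation}
where
\begin{align*}
F={}&(\partial_1^3-D^3)z+(\partial_1-D)(\partial_2^2z-z+2Qz)\\
&+D\big((c-1+\mu_1+2Q-2Q_c-\eta)z\big)+\mu_2\partial_2z\\
&+\mu\cdot(\zeta_A\nabla Q_c-\nabla Q)-c'\zeta_A\Lambda Q_c .
\end{align*}
The first line is a second order operator applied to $z$, with coefficients of size $O(A^{-1})$ in $W^{1,\infty}$. The second line is $O(\epsilon)\|z\|_{H^1}$ in $H^{-1}$, because $\|\eta z\|\le\|\eta\|_{L^4}\|z\|_{L^4}$. For the third line we use \eqref{mod.4} and the bound
\[
\|\zeta_A^{\pm1}\partial^\alpha Q_c-\partial^\alpha Q\|\lesssim A^{-1}+\epsilon\qquad(|\alpha|\le1),
\]
which follows from \eqref{decay} and \eqref{weights}. The same bound controls $(z,\partial^\alpha Q)$, since $(z,\zeta_A^{-1}\partial^\alpha Q_c)=0$ by \eqref{mod.1}. Altogether,
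\begin{equation}\label{F}
\|F\|_{H^{-1}}+\sum_{|\alpha|\le1}|(z,\partial^\alpha Q)|\lesssim(A^{-1}+\epsilon)\|z\|_{H^1}.
\end{equation}

\medskip
\noindent\underline{Step 3}: \emph{a Lyapunov functional.} Let $\cK$ be given by Theorem \ref{linear} with $\delta=1/(8C_1)$. It depends on neither $A$ nor $\epsilon$. As $\cK$ is symmetric, bounded on $H^1$ and vanishes on $\partial_1Q$ and $\partial_2Q$, we deduce from \eqref{eqz}, \eqref{linear.1} and \eqref{F} that
\begin{equation}\label{virial2}
\frac d{dt}(\cK z,z)=2(\cK z,\partial_1\cL z+F)\le-\|z\|_{\loc}^2+\big(\delta+C(A^{-1}+\epsilon)\big)\|z\|_{H^1}^2 .
\end{equation}
Fix $A$ so large, and take $\epsilon$ so small, that \eqref{virial1} holds and $C(A^{-1}+\epsilon)\le\delta$. By \eqref{virial1} and \eqref{virial2}, the functional
\[
V=\int\varphi_A\eta^2+C_1(\cK z,z)
\]
satisfies $V'\le-\frac14\|z\|_{H^1}^2$. Hence, for all $t_1<t_2$,
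\begin{equation}\label{integrated}
\int_{t_1}^{t_2}\|z\|_{H^1}^2\,dt\le4V(t_1)-4V(t_2).
\end{equation}
Since $|V|\lesssim A\|\eta\|^2\lesssim A\epsilon^2$, this proves \eqref{ILD}. \qed

\section{Proof of asymptotic stability}\label{sec:AS}

We keep the notation $z=\zeta_A\eta$, with $A$ now fixed. It is enough to prove Theorem \ref{main} for $\beta\le\frac12$. Put $a=\tan\theta$. Then $a^2<3$, so the form $q_a$ in \eqref{Kato} is positive definite.

In the original frame, the soliton is $R=Q_c(\cdot-\rho)$ and the remainder is $h=u-R=\eta(\cdot-\rho)$. The latter solves
\begin{equation}\label{eqh}
\partial_th+\partial_1(\Delta h+h^2)=G,\qquad G=-2\partial_1(Rh)+\mu\cdot\nabla R-c'\Lambda Q_c(\cdot-\rho).
\end{equation}
Let $\nu=\sqrt\beta/4$ and $\psi(s)=(1+e^{-\nu s})^{-1}$, so that
\begin{equation}\label{psi}
0<\psi'\le\nu\psi,\qquad|\psi''|\le\nu\psi',\qquad|\psi'''|\le\nu^2\psi' .
\end{equation}
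For $y\in\R$, define
\[
J_y(t)=\int\big(|\nabla h|^2+h^2-\tfrac23h^3\big)(x,t)\;\psi\big(x_1+ax_2-\tfrac\beta2t-y\big)\,dx .
\]
Below, $\psi$ and its derivatives are always evaluated at this argument. We have $\int\psi|h|^3\le\|h\|\,\|\sqrt\psi\,h\|_{L^4}^2\lesssim\epsilon\int\psi(|\nabla h|^2+h^2)$. Hence, for small $\epsilon$,
\begin{equation}\label{Jlower}
J_y\ge\frac12\int\psi\big(|\nabla h|^2+h^2\big).
\end{equation}

\begin{lemma}\label{monotonicity}
If $\epsilon$ is small enough, depending on $\beta$ and $\theta$, then for all $y\in\R$ and $t_1<t_2$,
\begin{equation}\label{mono}
J_y(t_2)\le J_y(t_1)+C\int_{t_1}^{t_2}\|z\|_{H^1}^2\,dt,
\end{equation}
where $C$ is independent of $y$, $t_1$ and $t_2$.
\end{lemma}

We first show how the lemma implies the theorem.

\begin{proof}[Proof of Theorem \ref{main}]
By \eqref{mod.4} and \eqref{ILD}, $c'$ is integrable. So $c(t)$ has a limit $c_+$ as $t\to+\infty$, and $|c_+-1|\le K_0\epsilon$ by \eqref{mod.1}.

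Let $\Omega_t=\{x_1+ax_2>\beta t\}$, and fix $y$ and $T$. If $t\ge2y/\beta$, then $\psi\ge\frac12$ on $\Omega_t$. Thus \eqref{Jlower} and \eqref{mono} give
\[
\limsup_{t\to+\infty}\|h(t)\|_{H^1(\Omega_t)}^2\le4J_y(T)+4C\int_T^\infty\|z\|_{H^1}^2\,dt .
\]
Let first $y\to+\infty$, so that $J_y(T)\to0$ by dominated convergence. Then let $T\to+\infty$ and use \eqref{ILD}. We obtain $\|h(t)\|_{H^1(\Omega_t)}\to0$. As $Q_{c(t)}\to Q_{c_+}$ in $H^1$, this is the first assertion in \eqref{conclusion}.

Finally, $\rho_1'+a\rho_2'=1+O(\epsilon)\ge\frac34>\beta$. So a ball of any fixed radius centered at $\rho(t)$ lies in $\Omega_t$ for large $t$, and $\eta(t)\to0$ in $L^2$ on bounded sets. Since $\|\eta(t)\|$ is bounded, $\|e^{-|x|/4}\eta(t)\|\to0$. By \eqref{mod.3}, $\mu(t)\to0$, and therefore $\rho'(t)\to(c_+,0)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{monotonicity}]
By Remark \ref{smooth} we may differentiate $J_y$. Using \eqref{eqh}, we get $J_y'=T_1+T_2+T_3$, where
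\begin{align*}
T_1&=-\sum_{|\alpha|\le1}\int\Big(2\psi\,\partial^\alpha h\,\partial_1\Delta\partial^\alpha h+\tfrac\beta2\psi'(\partial^\alpha h)^2\Big),\\
T_2&=2\int\psi\Big(h^2\partial_1\Delta h-\nabla h\cdot\nabla\partial_1(h^2)-(h-h^2)\partial_1(h^2)\Big)+\tfrac\beta3\int\psi'h^3,\\
T_3&=2\int\psi\big(\nabla h\cdot\nabla G+(h-h^2)G\big).
\end{align*}
Let $\mathcal N=\sum_{|\alpha|\le2}\int\psi'(\partial^\alpha h)^2$. Since $(1+a^2)\nu^2\le\beta/4$, it follows from \eqref{Kato} and \eqref{psi} that
\[
T_1\le-\sum_{|\alpha|\le1}\int\psi'\Big(q_a(\nabla\partial^\alpha h)+\tfrac\beta4(\partial^\alpha h)^2\Big)\le-\kappa\,\mathcal N
\]
for some $\kappa=\kappa(\beta,\theta)>0$.

We integrate by parts in $T_2$. The terms $\mp2\int\psi\,\Delta h\,\partial_1(h^2)$ cancel, and there remains
\[
T_2=\int\psi'h\Big(4\partial_1h\,(\partial_1h+a\partial_2h)-2h\Delta h+\tfrac{4+\beta}3h^2\Big)-\int\psi'h^4 .
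\]
For $|\alpha|\le1$ and $|\gamma|\le2$, the embedding $H^1\subset L^4$ and \eqref{psi} give
\[
\int\psi'|h\,\partial^\alpha h\,\partial^\gamma h|\le\|h\|_{L^4}\big\|\sqrt{\psi'}\,\partial^\alpha h\big\|_{L^4}\big\|\sqrt{\psi'}\,\partial^\gamma h\big\|\lesssim\epsilon\,\mathcal N .
\]
Therefore $T_1+T_2\le0$ if $\epsilon$ is small compared with $\kappa$.

The only term of $T_3$ containing second derivatives of $h$ is
\[
-4\int\psi R\,\nabla h\cdot\nabla\partial_1h=2\int\partial_1(\psi R)|\nabla h|^2 .
\]
Every term of $T_3$ contains $R$, $\Lambda Q_c(\cdot-\rho)$ or one of their derivatives as a factor, and $0<\psi,\psi'\le1$. So \eqref{decay} yields, uniformly in $y$,
\[
|T_3|\lesssim\int e^{-|x|/2}\big(|\nabla\eta|^2+\eta^2+\eta^4\big)+|\mu|^2+|c'|^2\lesssim\|z\|_{H^1}^2 .
\]
In the last step we used $e^{-|x|/2}\le\zeta_A^4\le\zeta_A^2$, $\|z\|_{L^4}\lesssim\|z\|_{H^1}\lesssim1$ and \eqref{mod.4}. Integration in time gives \eqref{mono}.
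\end{proof}

\appendix

\section{Proof of \eqref{exact} and \eqref{moments}}\label{app}

For $k=0,2,4$, let
\[
m_k=\int r^kQ^2\,dx,\qquad n_k=\int r^k|\nabla Q|^2\,dx,\qquad p_k=\int r^kQ^3\,dx,
\]
so that $m_0=M$. Multiply $Q''+Q'/r-Q+Q^2=0$ by $r^kQ$ and by $r^{k+1}Q'$, and integrate against $r\,dr$. This gives the Pohozaev identities
\begin{equation}\label{Poho}
n_k+m_k-p_k=\frac{k^2}2m_{k-2},\qquad m_k=\frac k{k+2}n_k+\frac23p_k,
\end{equation}
where the right-hand side of the first one is $0$ for $k=0$.

\medskip
\noindent\emph{Proof of \eqref{exact}.} The case $k=0$ gives $p_0=\frac32M$ and $n_0=\frac12M$, hence $\|\partial_1Q\|^2=\frac14M$. Integrating \eqref{E} over $\R^2$ gives $\int Q=M$, so that
\[
\int|x_1\partial_1Q|=-\int x_1\partial_1Q=\int Q=M .
\]
Next, $(\partial_i^2Q,x_j\partial_jQ)$ equals $-\frac12\|\partial_iQ\|^2$ if $i=j$, and $\frac12\|\partial_iQ\|^2$ if $i\ne j$. Therefore
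\[
(\cL Z,Z)=-2\big(\partial_1^2Q-\partial_2^2Q,\;x_1\partial_1Q-x_2\partial_2Q\big)=2n_0=M .
\]

\medskip
\noindent\emph{Proof of \eqref{moments}.} We use \eqref{L1}, whose proof does not depend on \eqref{moments}. Let $k\in\{2,4\}$ and $\chi=r^{k/2}\cos\omega$. The function $\chi Q\in H^1$ is orthogonal to $Q^2$. By \eqref{L1} and \eqref{E},
\[
0\le(\cL(\chi Q),\chi Q)=\int Q^2|\nabla\chi|^2-\int Q^3\chi^2=\frac12\Big(\frac{k^2}4+1\Big)m_{k-2}-\frac12p_k .
\]
Thus $0\le p_2\le2M$ and $p_4\le5m_2$. On the other hand, \eqref{Poho} gives
\[
\tfrac32n_2=\tfrac13p_2+2M,\qquad m_2=\tfrac12n_2+\tfrac23p_2,\qquad\tfrac53n_4=\tfrac13p_4+8m_2 .
\]
We obtain successively
\[
\tfrac43M\le n_2\le\tfrac{16}9M,\qquad m_2\le\tfrac{20}9M,\qquad n_4\le\tfrac{29}5m_2\le\tfrac{116}9M .
\]
Since $\|Z\|^2=\frac12n_2$ and $\|rZ\|^2=\frac12n_4$, this proves \eqref{moments}. \qed

\end{document}
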